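\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dn}{\partial_{\mathbf{n}}}
\newcommand{\Ord}{\mathrm{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On eigenfunctions that extend to the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplace eigenfunctions of a disk or an ellipse extend to solutions of the
Helmholtz equation in the whole plane. The question of which other domains have
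such an eigenfunction arises in obstacle scattering and in the theory of
quantum billiards. We answer it for quadrature domains, and in particular for
all images of the disk under rational conformal maps: a single extendable
Dirichlet or Neumann eigenfunction forces the domain to be a disk. There is no
restriction on the positive eigenvalue or on the growth of the extension. More
generally, an algebraic arc whose Schwarz function has a pole is a uniqueness
set for the Helmholtz equation unless it is circular. We also treat
hypersurfaces of revolution in every dimension, including tori.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
We identify $\R^2$ with $\C$, write $\D$ for the open unit disk, and let $\dn$
stand for differentiation in the normal direction. An \emph{arc} is a
nonempty regular real-analytic open arc. It is \emph{algebraic} if it lies on
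a real algebraic curve. An \emph{entire wave} is a smooth function
$u:\R^n\to\C$ with
\begin{equation}
\Delta u+k^2u=0\quad\text{on}\,\,\,\R^n
\label{eq-helm}
\end{equation}
for some $k>0$. Nothing is assumed about its size at infinity. Unless stated
otherwise, $n=2$.

\subsection{The extension problem for eigenfunctions}
By Holmgren's theorem, a solution of the Helmholtz equation near an arc $I$ is
determined by its values and its normal derivative on $I$. Locally, neither
datum can be omitted. For entire waves, however, one of the conditions
\begin{equation}
u|_I=0\qquad\text{or}\qquad \dn u|_I=0
\label{eq-bc}
\end{equation}
may already be enough.

\begin{prob}
For which arcs $I$ does \eqref{eq-bc} force an entire wave to vanish
identically? In particular, which bounded domains have a Dirichlet or Neumann
eigenfunction, with positive eigenvalue, that extends to an entire wave?
\label{prob-1}
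\end{prob}

\noindent{\sc Origin of the problem.}
An entire wave that satisfies the boundary condition of an obstacle passes it
without being scattered. Such waves are the obstruction to injectivity of the
far field operator \cite{CK}. They also enter the inside-outside duality for
billiards. Eckmann and Pillet \cite{EP} proved that the Dirichlet eigenvalues
are the energies at which an eigenvalue of the scattering matrix tends to $1$
from a prescribed side. The value $1$ is attained only if an eigenfunction
extends to the plane, and they gave examples where it does not. The
continuation of billiard eigenfunctions is discussed further by Berry
\cite{Be}, Dietz et al.\ \cite{DEPSU}, and Gutkin \cite{Gu}.

Disks and ellipses have extendable eigenfunctions, by separation of variables,
but one expects this to be exceptional. A point where the boundary fails to be
piecewise analytic is an evident obstruction in the Dirichlet case. For a
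prescribed analytic boundary, such as Robnik's lima\c{c}on \cite{Ro}, there is
no local obstruction, and we are not aware of an earlier argument that
excludes all eigenfunctions.

\smallskip
\noindent{\sc Related results.}
Much more is known when \emph{both} Cauchy data are given, as in the Pompeiu
problem. The earlier work closest to ours is that of Ebenfelt \cite{Eb2}, who
showed how poles of the Schwarz function create singularities in that setting,
and applied this to quadrature domains. Under \eqref{eq-bc} the other Cauchy
datum is unknown, and its continuation may have an essential singularity at
the pole. For the Laplace equation, problems with a single datum were studied
by Flatto, Newman, and Shapiro \cite{FNS} and by Ebenfelt \cite{Eb1}; see also
the recent proofs of the planar polynomial Khavinson--Shapiro conjecture
\cite{SZ}, \cite{LR}.

\subsection{Poles of the Schwarz function}
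The \emph{Schwarz function} $S_I$ of an arc $I$ is the function holomorphic
near $I$ that equals $\bar z$ on $I$ (see \cite{Sha}). We say that $S_I$ has a
\emph{pole of order $q/p$ at} $a\in\C$, where $p,q$ are positive integers, if
some analytic continuation of $S_I$ is a branch of a convergent Puiseux series
\begin{equation}
\sum_{j\ge -q}c_j(z-a)^{j/p},\qquad c_{-q}\ne0.
\label{eq-puiseux}
\end{equation}
The pole may lie on any sheet, but the point $a$ must be finite.

\subsection{The uniqueness theorem and its consequences}

\begin{thm}
Let $I$ be an arc whose Schwarz function has a pole at $a\in\C$. Suppose that
an entire wave $u\not\equiv0$ satisfies one of the conditions \eqref{eq-bc}.
Then the pole has order $1$, and $u$ is a finite Fourier--Bessel sum,
\[
u(a+re^{\imag\theta})=\sum_{|j|\le N}\alpha_jJ_j(kr)e^{\imag j\theta}.
\]
If, in addition, $I$ is algebraic, then $I$ lies on a circle centered at $a$.
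\label{thm-main}
\end{thm}

For harmonic functions the Dirichlet case is immediate: if $A,B$ are entire
and $A(z)+B(S_I(z))=0$, then a pole of $S_I$ makes $B$ bounded. For the
Helmholtz equation, $A$ and $B$ are coupled by Bessel kernels, which grow
exponentially at a pole of order greater than $1$. Most of the proof is
devoted to this difficulty.

For an algebraic arc, the hypothesis can be read off from the equation.

\begin{cor}
Let $I$ be an arc that does not lie on a circle. Each of the following
conditions implies that an entire wave with \eqref{eq-bc} vanishes identically.

\noindent{\rm(i)} We have $P(z,\bar z)=0$ on $I$, where
$P(z,w)=p_0(z)w^d+\cdots+p_d(z)$ is an irreducible polynomial and $p_0$ is
nonconstant.

\noindent{\rm(ii)} The arc lies on a lemniscate $|R(z)|=1$, where $R$ is a
nonconstant polynomial or, more generally, a nonconstant rational function
with $|R(\infty)|\ne1$.

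\noindent{\rm(iii)} The arc lies on the image of a real algebraic curve under
a M\"obius map whose pole is a finite point off that curve.
\label{cor-alg}
\end{cor}

A \emph{quadrature domain} is a bounded domain on which the area integral of
every integrable holomorphic function is given by a fixed finite linear
combination of point values of the function and its derivatives. The simply
connected ones are the bounded images of $\D$ under rational conformal maps
\cite{AS}. They include Robnik's billiards, with map $\zeta+\lambda\zeta^2$
for $0<\lambda\le\frac12$, and the cubic billiards of Berry and Robnik
\cite{BR}. For quadrature domains of any connectivity, we obtain a complete
answer to the second question of Problem \ref{prob-1}.

\begin{cor}
A quadrature domain has a Dirichlet or Neumann eigenfunction, with positive
eigenvalue, that extends to an entire wave if and only if it is a disk.
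\label{cor-qd}
\end{cor}

\begin{cor}
Let $\Omega$ be a simply connected quadrature domain with smooth boundary,
other than a disk, regarded as a sound-soft or sound-hard obstacle. Then every
nontrivial entire incident wave produces a nontrivial far field. In
particular, for every $k>0$ the far field operator is injective, and $1$ is
not an eigenvalue of the scattering matrix.
\label{cor-scat}
\end{cor}

We can also confirm the expected generic behavior among analytic domains. Fix
$r>1$, and consider the Banach space of functions continuous on
$|\zeta|\le r$ and holomorphic inside. Let $\mathcal{U}_r$ be the open subset
of those that are univalent near $\bar\D$.

\begin{cor}
For all $\varphi\in\mathcal{U}_r$ outside a meager set, no Dirichlet or
Neumann eigenfunction of $\varphi(\D)$ extends to an entire wave $u$ with
$\log|u(z)|\le N(1+|z|)^N$ for some $N$.
\label{cor-gen}
\end{cor}

\begin{rem}
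We do not settle Problem \ref{prob-1} for algebraic arcs whose Schwarz
function has no pole. That class contains the lines and the noncircular
ellipses, for which uniqueness fails. By Corollary \ref{cor-alg}(iii), every
algebraic arc that is not straight or circular becomes a uniqueness set after
a suitable M\"obius map, which may be taken arbitrarily close to the identity.
\end{rem}

\subsection{Higher dimensions}
Let $n\ge3$ and write $x=(x_1,x')\in\R\times\R^{n-1}$. An arc $I$ in the open
upper half-plane is the meridian of the hypersurface
$\Sigma_I:=\{x:\,x_1+\imag|x'|\in I\}$.

\begin{thm}
Suppose that $I$ is algebraic and that $S_I$ has a pole. If an entire wave
$u\not\equiv0$ on $\R^n$ has $u=0$ on $\Sigma_I$, or $\dn u=0$ on $\Sigma_I$,
then $\Sigma_I$ lies on a sphere.
\label{thm-rev}
\end{thm}

No symmetry of $u$ is required. For example, no nonconstant Dirichlet or
Neumann eigenfunction of a solid torus of revolution with circular
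cross-section extends to an entire wave on $\R^3$.

\section{The proof of Theorem \ref{thm-main}}

\subsection{The equation in complex coordinates}
After a dilation, we have $k=2$. As in the work of Lewy and Vekua (see
\cite{Gar}, \cite{Vek}), we treat $z$ and $w=\bar z$ as independent variables.
For $\mu\ge0$, put
\[
\Phi_\mu(s):=\sum_{j\ge0}\frac{(-s)^j}{j!\,(\mu+1)_j}
=\Gamma(\mu+1)s^{-\mu/2}J_\mu(2\sqrt s),
\]
where $(\cdot)_j$ is the rising factorial. The series gives
$s\Phi_\mu''+(\mu+1)\Phi_\mu'+\Phi_\mu=0$, as well as
\begin{equation}
\Phi_\mu'=-\frac{\Phi_{\mu+1}}{\mu+1},\qquad
\Phi_{\mu}=\Phi_{\mu+1}-\frac{s\,\Phi_{\mu+2}}{(\mu+1)(\mu+2)},
\label{eq-rec}
\end{equation}
and Poisson's integral for $J_\mu$ gives
\begin{equation}
|\Phi_\mu(s)|\le \exp\big(2|\im\sqrt s|\big),\qquad s\in\C.
\label{eq-poisson}
\end{equation}

To cover Theorem \ref{thm-rev} as well, we allow two parameters
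$\tau,\tau'\ge0$; in the plane both are zero. We call an entire function
$U\not\equiv0$ on $\C^2$ \emph{admissible} if it has the following three
properties.

\smallskip
\noindent(A1) It solves
\[
U_{zw}+U+\tau\,\frac{U_z-U_w}{w-z}+\tau'\frac{U}{(w-z)^2}=0.
\]

\noindent(A2) It has an expansion
$U(z,w)=\sum_{j\ge0}H_j(z,w)\Phi_{j+\tau}(zw)$, where $H_j$ is a homogeneous
polynomial of degree $j$ with
\[
H_j(0,w)=b_jw^j,\qquad |H_j(z,w)|\le|b_j|(|z|+|w|)^j.
\]

\noindent(A3) The function $M(r,r'):=\max\{|U(z,w)|:|z|\le r,\,|w|\le r'\}$ is
symmetric in $r,r'$.

\smallskip
We write $B(w):=U(0,w)=\sum_jb_jw^j$. A pole of the Schwarz function will be
represented by a complex curve
\begin{equation}
z=Z(t)=c\,t^{-p}\big(1+\Ord(1/t)\big),\quad w=t^q,\qquad |t|\ge T,
\label{eq-branch}
\end{equation}
where $c\ne0$ and $Z$ is holomorphic for $T\le|t|\le\infty$. We take $T\ge e$
so large that $|Z(t)|\le1$ and $|t^pZ(t)/c-1|\le\frac12$ there. Along this
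curve, the conditions \eqref{eq-bc} take the form
\begin{equation}
U=0\qquad\text{or}\qquad Z'(t)\,U_z=qt^{q-1}U_w.
\label{eq-cbc}
\end{equation}

\begin{prop}
Let $U$ be admissible, and suppose that one of the conditions \eqref{eq-cbc}
holds identically along \eqref{eq-branch}.

\noindent{\rm(a)} If $q>p$, then $\log M(R,R)=\Ord(R^\varrho)$ as
$R\to\infty$, for some $\varrho<1$.

\noindent{\rm(b)} If $q\le p$, then $q=p$ and $B$ is a polynomial. If,
moreover, $Z$ is an algebraic function, then $t^qZ(t)\equiv c$.
\label{prop-key}
\end{prop}

In the next three subsections we work under the assumptions of this
proposition. We put $\nu:=(q-p)/2$, and let $C$ denote positive constants that
depend only on $U$, the curve, and any exponents that have been fixed.

\subsection{An energy estimate}
We restrict $U$ to real surfaces on which (A1) is a Klein--Gordon equation
with a complex mass term. For certain directions in the $t$-plane, the mass
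term is almost positive, and the estimate improves.

\begin{lem}
For $|t|\ge T$ and $1\le\sigma\le+\infty$, we have
\[
\log|U(Z(\sigma t),t^q)|\le C|t|^\gamma\log|t|
\]
with $\gamma=\max\{\nu,0\}$. If $c\,t^{q-p}$ is real and negative, the same
holds with $\gamma=\max\{\nu-1,0\}$.
\label{lem-energy}
\end{lem}

\begin{proof}
Write $t=e^{Y+\imag\theta}$ and $\eta_0:=\log T\ge1$. All constants below are
independent of $Y$ and $\theta$. For $\eta_0\le\eta\le\xi$, put
\[
z(\xi):=Z(e^{\xi+\imag\theta}),\quad w(\eta):=e^{q(\eta+\imag\theta)},\quad
V(\xi,\eta):=U(z(\xi),w(\eta)),\quad m:=pq|c|e^{q\eta-p\xi}.
\]
Then $m\le Ce^{2\nu\eta}$, $|w-z|\ge|w|/2$, and
\[
z'(\xi)w'(\eta)=-\frac{c}{|c|}e^{\imag(q-p)\theta}\,m\,
\big(1+\Ord(e^{-\xi})\big).
\]
By (A1),
\[
V_{\xi\eta}+z'w'\Big(1+\frac{\tau'}{(w-z)^2}\Big)V
+\tau\,\frac{w'V_\xi-z'V_\eta}{w-z}=0.
\]
The coefficients of $V_\xi$ and $V_\eta$ are bounded. The coefficient of $V$
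differs from $m$ by $\Ord(m)$ in general, and by $\Ord(e^{-\eta}m)$ if
$c\,t^{q-p}<0$. So in both cases, with the corresponding $\gamma$,
\begin{equation}
|V_{\xi\eta}+mV|\le C\big(|V_\xi|+|V_\eta|+e^{\gamma\eta}\sqrt m\,|V|\big).
\label{eq-KG}
\end{equation}
The energy densities $E_1:=|V_\xi|^2+m|V|^2$ and $E_2:=|V_\eta|^2+m|V|^2$
satisfy
\[
\partial_\eta E_1+\partial_\xi E_2
=2\re\big[(\bar V_\xi+\bar V_\eta)(V_{\xi\eta}+mV)\big]+2\nu m|V|^2.
\]
For $\eta\le Y$, \eqref{eq-KG} shows that the right-hand side is at most
$\Lambda(E_1+E_2)$, with $\Lambda:=Ce^{\gamma Y}$. Hence
\begin{equation}
\partial_\eta\big(e^{-\Lambda(\xi+\eta)}E_1\big)
+\partial_\xi\big(e^{-\Lambda(\xi+\eta)}E_2\big)\le0.
\label{eq-div}
\end{equation}

Let $X\ge Y$, and integrate \eqref{eq-div} over the polygon
$\eta_0\le\eta\le Y$, $\eta\le\xi\le X$. On the diagonal $\xi=\eta$, the
conditions \eqref{eq-cbc} give $V_\xi=-V_\eta$ and $V_\xi=V_\eta$,
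respectively. Thus $E_1=E_2$ there, and the flux through the diagonal
vanishes. The flux through the side $\eta=Y$ is nonnegative. It follows that
\[
\int_{\eta_0}^Y|V_\eta(X,\eta)|^2\diff\eta
\le e^{2\Lambda X}\int_{\eta_0}^\infty E_1(\xi,\eta_0)\,\diff\xi
\le Ce^{2\Lambda X},
\]
because $E_1(\xi,\eta_0)=\Ord(e^{-p\xi})$. Since $V(X,\eta_0)$ is bounded, we
obtain, for any fixed $L\ge1$,
\begin{equation}
\log|V(X,\eta)|\le C_LYe^{\gamma Y},\qquad
\eta_0\le\eta\le Y\le X\le LY.
\label{eq-near}
\end{equation}

It remains to consider the half-strip $\xi\ge LY$, $\eta_0\le\eta\le Y$. The
function $\tilde V:=(w-z)^\tau V$ is bounded there, and it solves
\[
\tilde V_{\xi\eta}=-z'w'\Big(1+\frac{\tau'+\tau(\tau-1)}{(w-z)^2}\Big)
\tilde V.
\]
The modulus of the coefficient has integral at most $Ce^{(q-pL)Y}$ over the
half-strip. We fix $L$ so that this is at most $\frac12$ for all $Y\ge1$. From
\[
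\tilde V(\xi,\eta)=\tilde V(LY,\eta)+\tilde V(\xi,\eta_0)-\tilde V(LY,\eta_0)
+\int_{LY}^\xi\int_{\eta_0}^\eta\tilde V_{\xi\eta}
\]
we see that the supremum of $|\tilde V|$ is at most six times its supremum on
the edges $\xi=LY$ and $\eta=\eta_0$. As $1\le|w-z|\le2e^{qY}$, the bound
\eqref{eq-near} extends to all $X\ge Y$. We take $\eta=Y$ and
$X=Y+\log\sigma$; the case $\sigma=+\infty$ follows by continuity.
\end{proof}

\subsection{Poles of order greater than one}

\begin{proof}[Proof of Proposition \ref{prop-key}(a)]
Here $0<\nu<q/2$. Fix $\beta$ with $\max\{\nu-1,0\}<\beta<\nu$.

\smallskip
\noindent{\sc Step 1: the growth of $B$.}
We apply Lemma \ref{lem-energy} with $\sigma=+\infty$. It shows that the
entire function $B$ has order at most $\nu/q<\frac12$, and that
$\log^+|B(w)|=\mathrm{o}(|w|^{\beta/q})$ along some ray
$e^{-\imag\phi}w<0$. In the plane slit along that ray, consider
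\[
B(w)\exp\big(-(e^{-\imag\phi}w)^{\beta/q}\big).
\]
Since $\cos(\pi\beta/q)>0$, this function is bounded on both edges of the
slit. Its order is less than $\frac12$, so it is bounded, by the
Phragm\'en--Lindel\"of principle. Thus $\log|B(w)|\le C+|w|^{\beta/q}$.

Now put
\[
F(\sigma,t):=U(Z(\sigma t),t^q),\qquad 1\le|\sigma|\le\infty,\quad|t|\ge T,
\]
which is holomorphic in both variables. Cauchy's estimates give
\[
\sum_j|b_j|(2|w|)^j\le2\max_{|w'|=4|w|}|B(w')|,
\]
so that (A2) and \eqref{eq-poisson} yield
\begin{equation}
\log|F(\sigma,t)|\le C|t|^\beta+2|\im\sqrt s|,\qquad
s:=t^qZ(\sigma t)=c\,\sigma^{-p}t^{2\nu}\big(1+\Ord(1/t)\big).
\label{eq-Fs}
\end{equation}
In particular,
\begin{equation}
\log|F(\sigma,t)|\le C|t|^\nu,\qquad|\sigma|\ge1,\quad|t|\ge T.
\label{eq-Fall}
\end{equation}

\smallskip
\noindent{\sc Step 2: real $\sigma$.}
Let $\sigma\ge1$ be real. On the rays where $c\,t^{2\nu}<0$, Lemma
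\ref{lem-energy} gives $\log|F|\le C|t|^\beta$. On the rays where
$c\,t^{2\nu}>0$, we have $|\im\sqrt s|\le C|t|^{\nu-1}$, so \eqref{eq-Fs} gives
the same bound. Together, these rays divide $|t|>T$ into truncated sectors of
opening $\pi/(2\nu)$. In the sector with bisector $\arg t=\theta_0$, the
function
\[
F(\sigma,t)\exp\big(-C_1(e^{-\imag\theta_0}t)^\beta\big)
\]
is bounded on the boundary, uniformly in $\sigma$, if $C_1$ is large. By
\eqref{eq-Fall} its order is at most $\nu<2\nu$, and the
Phragm\'en--Lindel\"of principle applies again. We conclude that
\begin{equation}
\log|F(\sigma,t)|\le C|t|^\beta,\qquad \sigma\in[1,+\infty),\quad|t|\ge T.
\label{eq-Freal}
\end{equation}

\smallskip
\noindent{\sc Step 3: complex $\sigma$.}
We use a simple instance of Lelong's principle that the order of a holomorphic
family of functions can drop only on a polar set of parameters \cite{LG}.
Expand $F(\sigma,t)=\sum_{j\in\mathbb{Z}}f_j(\sigma)t^j$. For $j\ge j_0$, with
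$j_0$ large, Cauchy's estimates on the circles $|t|=j^{1/\nu}$ and
$|t|=j^{1/\beta}$ turn \eqref{eq-Fall} and \eqref{eq-Freal} into
\[
\log|f_j(\sigma)|\le Cj-\frac{j\log j}{\nu}\quad(|\sigma|\ge1),\qquad
\log|f_j(\sigma)|\le Cj-\frac{j\log j}{\beta}\quad(\sigma\ge1).
\]
In the annulus $1<|\sigma|<3$ slit along the interval $(1,3)$, the harmonic
measure of the slit is bounded below on $|\sigma|=2$ by some
$\delta\in(0,1)$. By the two-constants theorem,
\[
\log|f_j(\sigma)|\le Cj-\frac{j\log j}{\alpha}\quad(|\sigma|=2),
\qquad\text{where}\quad
\frac1\alpha:=\frac{1-\delta}{\nu}+\frac\delta\beta>\frac1\nu.
\]
The terms with $j<j_0$ contribute $\Ord(|t|^{j_0})$ for $|t|\ge2T$. Summing
the series, we get
\[
\log|F(\sigma,t)|\le C|t|^\alpha,\qquad|t|\ge2T,
\]
first for $|\sigma|=2$, and then for $2\le|\sigma|\le\infty$ by the maximum
principle.

The function $\sigma\mapsto Z(\sigma t)$ vanishes at infinity and has modulus
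at least $c_1|t|^{-p}$ on $|\sigma|=2$, where $c_1:=2^{-p-1}|c|$. By
Rouch\'e's theorem, it takes every value in the disk $|z|<c_1|t|^{-p}$ on
$2<|\sigma|\le\infty$. Hence $\log M(c_1r^{-p},r^q)\le Cr^\alpha$ for
$r\ge2T$. Finally, $\log M(r,r')$ is a convex function of $(\log r,\log r')$,
and it is symmetric by (A3). Therefore
\[
\log M(\sqrt{c_1}\,r^\nu,\sqrt{c_1}\,r^\nu)\le Cr^\alpha,
\]
which is the assertion with $\varrho=\alpha/\nu<1$.
\end{proof}

\subsection{Poles of order at most one}

\begin{proof}[Proof of Proposition \ref{prop-key}(b)]
Now $\gamma=0$ in Lemma \ref{lem-energy}, and the choice $\sigma=+\infty$
shows that $B$ is a polynomial. By (A2) it is not the zero polynomial, and if
$N$ is its degree, then $H_j=0$ for $j>N$. Put $\mu:=N+\tau$. Along the curve
\eqref{eq-branch}, as $t\to\infty$,
\[
s:=zw\to s_0,\qquad \chi:=\frac{tZ'(t)}{qZ(t)}\to-\frac pq,
\]
where $s_0=c$ if $q=p$, and $s_0=0$ if $q<p$. The two conditions
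\eqref{eq-cbc} read, respectively,
\[
\sum_{j\le N}H_j\Phi_{j+\tau}(s)=0,\qquad
\sum_{j\le N}\Big\{(w\partial_wH_j-\chi z\partial_zH_j)\Phi_{j+\tau}(s)
+(1-\chi)H_j\,s\,\Phi_{j+\tau}'(s)\Big\}=0.
\]
By \eqref{eq-rec}, each $\Phi_{j+\tau}$ and $\Phi'_{j+\tau}$ with $j\le N$ is
a combination of $\Phi_\mu$ and $\Phi_{\mu+1}$ whose coefficients are
polynomials in $s$. After division by $b_Nw^N$, either condition becomes
\begin{equation}
P(t)\Phi_\mu(s)+Q(t)\Phi_{\mu+1}(s)=0,
\label{eq-PQ}
\end{equation}
with $P,Q$ rational in $z,w,\chi$. Since $z\to0$ and $w\to\infty$, while $s$
stays bounded, only the monomial $b_Nw^N$ contributes in the limit:
\begin{equation}
(P,Q)\to(1,0),\qquad\text{respectively}\qquad
(P,Q)\to\Big(N,\,-\frac{(1+p/q)s_0}{\mu+1}\Big).
\label{eq-lim}
\end{equation}

Suppose that $q<p$. Then $s_0=0$, and \eqref{eq-PQ} gives $\lim(P+Q)=0$. By
\eqref{eq-lim}, we must be in the second case with $N=0$. The condition then
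says that $(1-\chi)s\Phi_\tau'(s)=0$, which is false for large $t$. Hence
$q=p$. In particular $s_0\ne0$, and neither limit in \eqref{eq-lim} is
$(0,0)$.

Finally, suppose that $Z$ is algebraic and that $s$ is nonconstant. Then $P$
and $Q$ are, locally, algebraic functions of $s$. They are not both zero, so by
\eqref{eq-PQ} neither is, and
\[
\frac{\Phi_\mu'}{\Phi_\mu}=-\frac{\Phi_{\mu+1}}{(\mu+1)\Phi_\mu}
=\frac{P}{(\mu+1)Q}
\]
is algebraic. This is impossible, since $J_\mu$ has infinitely many zeros.
Thus $s\equiv c$.
\end{proof}

\subsection{Return to the real plane}
The next lemma says that an entire wave cannot grow as slowly as in
Proposition \ref{prop-key}(a).

\begin{lem}
Let $u$ be holomorphic on $\C^n$, with $\Delta u+4u=0$ and
$\log|u(x)|\le C(1+|x|)^\varrho$ for some $\varrho<1$. Then $u\equiv0$.
\label{lem-order}
\end{lem}

\begin{proof}
Fix $x$, and apply Cauchy's estimates on the polydisk of radius $2nj$ about
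$x$. As $j\to\infty$, we get
\[
4^j|u(x)|=|\Delta^ju(x)|\le n^j(2j)!\,(2nj)^{-2j}e^{\mathrm{o}(j)}
\le e^{\mathrm{o}(j)}.
\]
Hence $u(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume that $k=2$ and $a=0$. As the real and imaginary parts of $u$ may
be treated separately, we also assume that $u$ is real. Separation of
variables gives
\[
u(z)=b_0\Phi_0(|z|^2)+\sum_{j\ge1}(\bar b_jz^j+b_j\bar z^j)\Phi_j(|z|^2).
\]
The Fourier coefficients of $u$ on each circle $|z|=r$ are bounded, and
$\Phi_j(r^2)\to1$ as $j\to\infty$. Thus $|b_j|^{1/j}\to0$. Replacing $\bar z$
by $w$, we obtain an entire function $U$ with $U(z,\bar z)=u(z)$. It satisfies
(A1) and (A2) with $\tau=\tau'=0$, and (A3) follows from
$U(z,w)=\overline{U(\bar w,\bar z)}$.

The conditions \eqref{eq-bc} say that
\begin{equation}
U(z,S_I(z))=0,\qquad\text{respectively}\qquad
U_z(z,S_I(z))=S_I'(z)\,U_w(z,S_I(z)),
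\label{eq-cont}
\end{equation}
on $I$, and hence near $I$. Since $U$ is entire, these identities persist
under every analytic continuation of $S_I$, in particular to the series
\eqref{eq-puiseux}. With $z=\zeta^p$, that series equals
$\zeta^{-q}h(\zeta)$, where $h$ is holomorphic and $h(0)\ne0$. In terms of the
parameter $t:=\zeta^{-1}h(\zeta)^{1/q}$, its graph is a curve of the form
\eqref{eq-branch}, and \eqref{eq-cont} becomes \eqref{eq-cbc}.

Proposition \ref{prop-key}(a) and Lemma \ref{lem-order} exclude $q>p$. By
Proposition \ref{prop-key}(b), the pole has order $1$, and the expansion of
$u$ is finite. If $I$ is algebraic, then so are $S_I$ and $Z$, and we get
$zw=c$ along the curve. Continuing back to $I$, we find that
$|z|^2=zS_I(z)=c$ there.
\end{proof}

\section{Algebraic curves, quadrature domains, and scattering}

\subsection{Algebraic arcs}
If $P(z,\bar z)=0$ on $I$, with $P$ irreducible, then $S_I$ is a branch of the
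algebraic function defined by $P(z,w)=0$. Every branch is a continuation of
$S_I$. The functions $z$ and $w$ are nonconstant and meromorphic on the
associated compact Riemann surface, and $S_I$ has a pole precisely when
$w=\infty$ at some point where $z$ is finite.

\begin{proof}[Proof of Corollary \ref{cor-alg}]
By Theorem \ref{thm-main}, it is enough to find a pole in each case.

(i) Let $p_0(a)=0$. By irreducibility, $p_j(a)\ne0$ for some $j$. The
corresponding elementary symmetric function $\pm p_j/p_0$ of the branches is
unbounded near $a$, so one of the branches is unbounded as well.

(ii) Put $R^*(w):=\overline{R(\bar w)}$. Then $R(z)=1/R^*(w)$ on the Riemann
surface. At a point where $w=\infty$, we have
$R(z)=1/\overline{R(\infty)}\ne R(\infty)$, so $z$ is finite.

(iii) Up to a similarity, the map is $z\mapsto1/(z-b)$. Let $P(z,\bar z)=0$ be
the irreducible equation of the original arc, so that $P(b,\bar b)\ne0$. The
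coordinates of the image on the same Riemann surface are $1/(z-b)$ and
$1/(w-\bar b)$. At a point where $w=\bar b$ we have $z\ne b$, and this gives a
pole.
\end{proof}

\subsection{Quadrature domains}
We use the following theorem of Aharonov and Shapiro \cite{AS}. If $\Omega$ is
a quadrature domain, then $\partial\Omega$ lies on a real algebraic curve.
Moreover, there is a meromorphic function $S$ on $\Omega$, with poles exactly
at the nodes of the quadrature formula, which extends continuously to
$\partial\Omega$ with the values $\bar z$.

\begin{proof}[Proof of Corollary \ref{cor-qd}]
The eigenfunctions of a disk are finite Fourier--Bessel sums, so they extend.
Conversely, suppose that an eigenfunction of the quadrature domain $\Omega$
extends. Choose an algebraic arc $I\subset\partial\Omega$ that has $\Omega$ on
one side. On that side, $S$ agrees with $S_I$ near $I$. There is at least one
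node, because $\Omega$ has positive area, so $S_I$ has a pole. By Theorem
\ref{thm-main}, $I$ lies on a circle $|z-a|=r$. Then $S(z)=\bar a+r^2/(z-a)$
throughout $\Omega$, and all of $\partial\Omega$ lies on that circle. Being
bounded, $\Omega$ is the disk.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-scat}]
If the far field vanishes, then so does the scattered field outside $\Omega$,
by Rellich's lemma \cite{CK}. The incident wave then satisfies \eqref{eq-bc}
on $\partial\Omega$, and it is trivial by Corollary \ref{cor-qd}. The last
assertion is the special case of the incident waves
$\int_{|\omega|=1}e^{\imag kx\cdot\omega}g(\omega)\,\diff\omega$ with
$g\in L^2$, which are trivial only for $g=0$. Here we use that the scattering
matrix differs from the identity by a nonzero multiple of the far field
operator.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-gen}]
For a positive integer $N$, let $\mathcal{E}_N$ consist of those
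$\varphi\in\mathcal{U}_r$ for which some entire wave $u$, with
\[
N^{-1}\le k\le N,\qquad\max_{\bar\D}|u|=1,\qquad\log|u(z)|\le N(1+|z|)^N,
\]
satisfies one of the conditions \eqref{eq-bc} on $\varphi(\partial\D)$. By
interior elliptic estimates, the waves with these three bounds form a compact
set in $C^1_{\mathrm{loc}}(\C)$. Hence $\mathcal{E}_N$ is closed in
$\mathcal{U}_r$. The polynomials of degree at least $2$ are dense in
$\mathcal{U}_r$, and they map $\D$ onto quadrature domains that are not disks.
By Corollary \ref{cor-qd}, none of them belongs to $\mathcal{E}_N$. So each
$\mathcal{E}_N$ is nowhere dense, and their union is meager.
\end{proof}

\section{Hypersurfaces of revolution}

\subsection{Reduction to the meridian plane}
Let $u\not\equiv0$ be an entire wave on $\R^n$, $n\ge3$, with $k=2$, and put
$\tau:=(n-2)/2$. Expansion in spherical harmonics gives
$u(x)=\sum_jh_j(x)\Phi_{j+\tau}(x\cdot x)$, where $h_j$ is a homogeneous
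harmonic polynomial of degree $j$ and $\max_{S^{n-1}}|h_j|^{1/j}\to0$. The
series converges locally uniformly on $\C^n$, so $u$ is holomorphic there.

Let $a\in\C$. Choose a homogeneous harmonic polynomial $Y$ on $\R^{n-1}$, of
degree $l$, such that the entire function
\[
f(x_1,\rho):=\int_{S^{n-2}}u(x_1+a,\rho\omega)\,Y(\omega)\,\diff\omega
\]
is nontrivial. It solves
\[
f_{x_1x_1}+f_{\rho\rho}+\frac{2\tau}{\rho}f_\rho-\frac{\tau'}{\rho^2}f+4f=0,
\qquad\tau':=l(l+n-3).
\]
By the parity of $Y$ and its orthogonality to polynomials of lower degree,
$f=\rho^lv$, where $v$ is entire and even in $\rho$. We define
\begin{equation}
U(z,w):=f\Big(\frac{z+w}{2},\frac{z-w}{2\imag}\Big).
\label{eq-Urev}
\end{equation}

\begin{prop}
The function \eqref{eq-Urev} is admissible.
\label{prop-adm}
\end{prop}

\begin{proof}
The equation for $f$ is (A1), and (A3) follows from $U(w,z)=(-1)^lU(z,w)$. To
verify (A2), put $\kappa:=\tau+l>0$. The entire function $W:=U/(w-z)^l$ is a
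constant multiple of $v$, and it solves
\begin{equation}
\mathcal{L}W+(w-z)W=0,\qquad
\mathcal{L}:=(w-z)\partial_z\partial_w+\kappa(\partial_z-\partial_w).
\label{eq-W}
\end{equation}
A homogeneous polynomial $G=\sum_{i=0}^mg_iz^iw^{m-i}$ satisfies
$\mathcal{L}G=0$ if and only if
\[
(i+1)(\kappa+m-i-1)g_{i+1}=(m-i)(\kappa+i)g_i,\qquad 0\le i<m.
\]
It is therefore determined by $g_0$, and $g_0=1$ gives
\[
G_m(z,w):=\sum_{i=0}^m\binom mi
\frac{(\kappa)_i(\kappa)_{m-i}}{(\kappa)_m}z^iw^{m-i}.
\]
Since $(\kappa)_i(\kappa)_{m-i}\le(\kappa)_m$, we have
$|G_m(z,w)|\le(|z|+|w|)^m$. By Euler's identity and the differential equation
for $\Phi_{m+\kappa}$, the product $G_m(z,w)\Phi_{m+\kappa}(zw)$ solves
\eqref{eq-W}.

Write $U(0,w)=\sum_{j\ge l}b_jw^j$. By \eqref{eq-poisson}, the difference
\[
W-\sum_{m\ge0}b_{m+l}\,G_m(z,w)\,\Phi_{m+\kappa}(zw)
\]
is entire. It solves \eqref{eq-W} and vanishes for $z=0$. If it were
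nontrivial, its lowest homogeneous part would be annihilated by $\mathcal{L}$
and have $g_0=0$, which is impossible. Hence (A2) holds with
$H_j=b_j(w-z)^lG_{j-l}$ for $j\ge l$, and $H_j=0$ otherwise.
\end{proof}

\subsection{Application to the boundary conditions}

\begin{proof}[Proof of Theorem \ref{thm-rev}]
We assume that $k=2$, let $a$ be a pole of $S_I$, of order $q/p$, and form $U$
as above. For $z=x_1+\imag\rho$ with $x_1,\rho$ real,
\[
U(z-a,\bar z-a)=\int_{S^{n-2}}u(x_1,\rho\omega)\,Y(\omega)\,\diff\omega,
\]
so this function satisfies one of the conditions \eqref{eq-bc} on $I$. As in
the proof of Theorem \ref{thm-main}, we continue the curve $(z-a,S_I(z)-a)$ to
the pole. There it takes the form \eqref{eq-branch}, with $Z$ algebraic, and
\eqref{eq-cbc} holds along it. By Proposition \ref{prop-adm}, we may apply
Proposition \ref{prop-key}.

If $q>p$, then $U$ has order less than $1$. By the maximum principle, so does
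$U/(w-z)^l$, and hence so does $v$. Then $Y(x')\,v(x_1,\sqrt{x'\cdot x'})$ is
a nontrivial holomorphic solution of \eqref{eq-helm} on $\C^n$ of order less
than $1$, contrary to Lemma \ref{lem-order}.

Thus $q\le p$, and Proposition \ref{prop-key}(b) gives $(z-a)(S_I(z)-a)=c$.
On $I$, this means that
\[
(x_1-a)^2+\rho^2=c.
\]
If $a$ were not real, the imaginary part of this equation would make $x_1$
constant on $I$, and then $\rho$ would be constant too. So $a$ is real, and
$\Sigma_I$ lies on a sphere centered at $(a,0,\ldots,0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} D. Aharonov and H. S. Shapiro, \emph{Domains on which analytic
functions satisfy quadrature identities}. J. Analyse Math. \textbf{30} (1976),
39--73.

\bibitem{Be} M. V. Berry, \emph{Evanescent and real waves in quantum billiards
and Gaussian beams}. J. Phys. A \textbf{27} (1994), L391--L398.

\bibitem{BR} M. V. Berry and M. Robnik, \emph{Statistics of energy levels
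without time-reversal symmetry: Aharonov--Bohm chaotic billiards}. J. Phys. A
\textbf{19} (1986), 649--668.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and
Electromagnetic Scattering Theory}. Third edition, Springer, 2013.

\bibitem{DEPSU} B. Dietz, J.-P. Eckmann, C.-A. Pillet, U. Smilansky, and
I. Ussishkin, \emph{Inside-outside duality for planar billiards: a numerical
study}. Phys. Rev. E \textbf{51} (1995), 4222--4231.

\bibitem{Eb1} P. Ebenfelt, \emph{Singularities encountered by the analytic
continuation of solutions to Dirichlet's problem}. Complex Variables Theory
Appl. \textbf{20} (1992), 75--91.

\bibitem{Eb2} P. Ebenfelt, \emph{Propagation of singularities from singular
and infinite points in certain complex-analytic Cauchy problems and an
application to the Pompeiu problem}. Duke Math. J. \textbf{73} (1994),
561--582.

\bibitem{EP} J.-P. Eckmann and C.-A. Pillet, \emph{Spectral duality for planar
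billiards}. Comm. Math. Phys. \textbf{170} (1995), 283--313.

\bibitem{FNS} L. Flatto, D. J. Newman, and H. S. Shapiro, \emph{The level
curves of harmonic functions}. Trans. Amer. Math. Soc. \textbf{123} (1966),
425--436.

\bibitem{Gar} P. R. Garabedian, \emph{Partial Differential Equations}. Wiley,
1964.

\bibitem{Gu} B. Gutkin, \emph{Can billiard eigenstates be approximated by
superpositions of plane waves?} J. Phys. A \textbf{36} (2003), 8603--8622.

\bibitem{LG} P. Lelong and L. Gruman, \emph{Entire Functions of Several
Complex Variables}. Springer, 1986.

\bibitem{LR} E. Lundberg and H. Render, \emph{A characterization of ellipses
conjectured by Khavinson and Shapiro}. Preprint, arXiv:2612.47130.

\bibitem{Ro} M. Robnik, \emph{Quantising a generic family of billiards with
analytic boundaries}. J. Phys. A \textbf{17} (1984), 1049--1074.

\bibitem{SZ} F. Shao and W. Zhan, \emph{Proof of the planar
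Khavinson--Shapiro conjecture}. Preprint, arXiv:2608.29909.

\bibitem{Sha} H. S. Shapiro, \emph{The Schwarz Function and Its Generalization
to Higher Dimensions}. Wiley, 1992.

\bibitem{Vek} I. N. Vekua, \emph{New Methods for Solving Elliptic Equations}.
North-Holland, 1967.

\end{thebibliography}

\end{document}
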